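\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\mathbf M}
\newcommand{\cur}[1]{[\![#1]\!]}
\title[Curved fillings and ordinary AK mass]{Rigidity of Curved Convex Fillings for Ordinary Ambrosio--Kirchheim Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q15, 53C23, 53C24, 53C65}
\keywords{Metric currents, Ambrosio--Kirchheim mass, minimal fillings, nonpositive curvature, Crofton formula}

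\begin{document}
\begin{abstract}
Let $M$ be a Riemannian product of lines, real hyperbolic spaces and Cartan--Hadamard surfaces. We prove that every convex body in $M$ has least ordinary Ambrosio--Kirchheim mass among the integral currents that fill its boundary without shortening boundary distances, and that it is the only minimizer up to isometry. The same holds after any sufficiently small smooth perturbation of the metric. This extends Jiang's Euclidean theorem, and it strengthens the almost flat and almost hyperbolic filling theorems of Burago--Ivanov from Riemannian volume to ordinary mass. In an arbitrary Cartan--Hadamard manifold we obtain both conclusions for fillings whose distances to the boundary are uniformly close to those of the body.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
A compact Riemannian manifold is a minimal filling in the sense of Gromov \cite{Gromov} if its volume cannot be lowered without shortening some boundary distance. Burago--Ivanov proved minimality and uniqueness for metrics near a Euclidean \cite{BI1} or a real hyperbolic \cite{BI2} one. Ruan \cite{Ruan} treated the other negatively curved symmetric spaces. For Holmes--Thompson volume, Ivanov showed that simple metrics minimize among Finsler $2$-discs \cite{IvDisc} and among smoothly close Finsler metrics \cite{IvLocal}. See \cite{IvICM} for a survey.

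When the competitors are metric currents \cite{AK}, a volume has to be chosen. On rectifiable currents, ordinary AK mass $\M$ corresponds to Gromov's mass$*$. It is at most the inscribed Riemannian mass $\M^{\mathrm{ir}}$, and it can be strictly smaller. The projections of Burago--Ivanov control $\M^{\mathrm{ir}}$, so they do not give the filling inequality for $\M$. For a convex body in $\R^n$, Basso--Creutz--Soultanis proved that inequality, proved uniqueness for $\M^{\mathrm{ir}}$, and asked about uniqueness for $\M$ \cite[Theorem~1.1 and Lemma~6.1]{BCS}. Jiang \cite[Theorem~1.1]{Jiang} answered their question for compactly supported integral currents with isometrically embedded boundary.

The Euclidean inequality rests on $n$ coordinates that are $1$-Lipschitz and have Jacobian one. Such coordinates exist only for flat metrics. We prove the inequality and its rigidity for curved metrics. We also drop compactness of the support and allow the boundary map to expand distances.

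A Cartan--Hadamard manifold is smooth, complete, simply connected and of nonpositive sectional curvature. A \emph{model space} is a finite Riemannian product in which each factor is a line, a real hyperbolic space of any constant negative curvature, or a Cartan--Hadamard surface. A convex body is a compact convex set with nonempty interior.

A \emph{filling} of an oriented $n$-dimensional convex body $C$ consists of a complete metric space $X$, a Lipschitz map $\iota:\partial C\to X$ and a normal $n$-current $T$ in $X$ with
\begin{equation}\label{eq:filling}
 \partial T=\iota_\#\partial\cur C,\qquad
 d(\iota p,\iota q)\ge d(p,q)\quad(p,q\in\partial C).
\end{equation}
The distance on the right is that of $C$. The filling is \emph{integral} if $T$ is. It is \emph{standard} if $\iota$ extends to a surjective isometry $I:C\to\spt T$ with $I_\#\cur C=T$.

\begin{theorem}\label{thm:main}
Let $B$ be a closed ball, of any radius, in a model space $(M,g_0)$. There is a $C^\infty$-neighborhood $\mathcal U$ of $g_0|_B$ such that, for every $g\in\mathcal U$, every integral filling of a convex body $C\subset(B,g)$ satisfies
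\begin{equation}\label{eq:main}
 \M(T)\ge\vol(C),
\end{equation}
with equality if and only if it is standard. For $g=g_0$, inequality \eqref{eq:main} holds for all fillings.
\end{theorem}

The case $M=\R^n$, $g=g_0$ contains Jiang's theorem. The cases $M=\R^n$ and $M=\mathbb H^n$ contain the filling theorems of \cite{BI1,BI2} for orientable competitors, in the $C^\infty$ topology. The surface factors may have arbitrary nonpositive curvature. Uniqueness needs integrality, as is seen by averaging two copies of $\cur C$ glued along $\partial C$.

We do not know whether Theorem~\ref{thm:main} holds for all Cartan--Hadamard manifolds of dimension at least three. For these we prove a local statement. Call a filling \emph{$\delta$-close} if for every $y\in\spt T$ there is $x\in C$ with
\[
 |d(y,\iota p)-d(x,p)|\le\delta\qquad\text{for all }p\in\partial C.
\]
This restricts neither the topology nor the tangent norms of the filling.

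\begin{theorem}\label{thm:local}
For every convex body $C$ in a Cartan--Hadamard manifold there is $\delta>0$ such that all $\delta$-close fillings satisfy \eqref{eq:main}. A $\delta$-close integral filling attains equality only if it is standard.
\end{theorem}

For a model space we extend a family of totally geodesic hypersurfaces into $X$. The main estimate says that their density at any point of $X$ is at most their density in $M$. Slicing and the Crofton formula then permit induction on the dimension. For Theorem~\ref{thm:local} we count orthonormal frames instead, and we identify the second variation of their density as a curvature form of definite sign. A compactness argument combines the two results.

The averaged McShane--Whitney extensions, the quadratic estimate in Lemma~\ref{lem:aligned}(b) and the reduction to a prescribed $1$-Lipschitz map are adapted from \cite{Jiang}. For a prescribed map we use Z\"ust's theorem \cite{Zust}. From \cite{BI1} we take the use of a function space containing the manifold, and the idea that a strict quadratic gain survives perturbation.

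Section~\ref{sec:prelim} collects facts on currents. Sections~\ref{sec:scalar} and~\ref{sec:slicing} treat model spaces, Section~\ref{sec:frames} proves local minimality, and Section~\ref{sec:proof} completes both proofs.

\section{Preliminaries on metric currents and slicing}\label{sec:prelim}
We follow \cite{AK}, including the convention that mass measures are concentrated on $\sigma$-compact sets. A $k$-current $S$ satisfies
\begin{equation}\label{eq:mass}
 |S(h,q_1,\ldots,q_k)|\le\prod_j\Lip(q_j)\int|h|\,d\|S\|
\end{equation}
for bounded Borel $h$. The left side depends only on the restrictions of the $q_j$ to $\{h\ne0\}$ \cite[Theorem~3.5]{AK}. If $f$ is $1$-Lipschitz, then $\|f_\#S\|\le f_\#\|S\|$. These measures coincide when their totals do, so
\begin{equation}\label{eq:support}
 \M(f_\#S)=\M(S)\quad\Longrightarrow\quad f(\spt S)\subset\spt f_\#S.
\end{equation}
By the constancy theorem, an $n$-cycle of finite mass in $\R^n$ is zero.

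Let $S$ be normal and let $f$ be a real Lipschitz function. For almost every $t$ the slice $\langle S,f,t\rangle$ is normal and supported in $\spt S\cap f^{-1}(t)$. Slicing commutes with pushforward and anticommutes with $\partial$. Put $\lip f(y)=\lim_{r\to0}\Lip(f|_{B_r(y)})$. Then
\begin{equation}\label{eq:slice}
 \int_\R\|\langle S,f,t\rangle\|\,dt=\|S\llcorner(1,f)\|\le(\lip f)\,\|S\|.
\end{equation}
See \cite[Section~5]{AK} for these properties and the equality. For the inequality, cover the open set $\{\lip f<c\}$, up to a null set, by countably many balls on which $f$ is $c$-Lipschitz. On each ball replace $f$ by a $c$-Lipschitz extension \cite{McShane} and use \eqref{eq:mass}.

A Riemannian convex body is a Lipschitz manifold with boundary. The following is \cite[Theorem~1.2]{Zust} for such a target and ordinary mass. Section~2 of that paper verifies its hypotheses for Riemannian metrics and for mass$*$.

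\begin{theorem}\label{thm:zust}
Let $T$ be an integral $n$-current and $F:\spt T\to C$ a $1$-Lipschitz map with $F_\#T=\cur C$, $F(\spt\partial T)\subset\partial C$ and $\M(T)\le\vol(C)$. Then $F$ is a surjective isometry and $T=(F^{-1})_\#\cur C$.
\end{theorem}

Below, the manifold containing $C$ is always diffeomorphic to $\R^n$ or to a closed ball. Since $\iota$ is bi-Lipschitz, $\iota(\partial C)=\spt\partial T\subset\spt T$.

\begin{lemma}\label{lem:map}
An integral filling with $\M(T)=\vol(C)$ is standard if there is a $1$-Lipschitz map $F$ from $\spt T$ to a compact subset of the ambient manifold with $F\circ\iota=\id$.
\end{lemma}
\begin{proof}
The cycle $F_\#T-\cur C$ vanishes by constancy. By \eqref{eq:support}, $F$ takes values in $C$. Apply Theorem~\ref{thm:zust}.
\end{proof}

\section{Scalar extensions and hyperplane densities}\label{sec:scalar}
Fix a filling of a convex body $C$ in a model space $M$ of dimension $n\ge2$. Two line factors form a Cartan--Hadamard surface. After rescaling we can therefore write $M=N\times M'$, where $M'$ is a model space or a point, and $N$ is either a Cartan--Hadamard surface or the space $\mathbb H^m$ of curvature $-1$ with $m\ge3$. Put $m=2$ in the first case. Write $\bar x$ for the $N$-component of $x$, and regard functions on $N$ as functions on $M$.

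Choose $o\in N$ and $R$ with $d(o,\bar x)\le R$ on $C$. Let $\Sigma$ be the unit sphere of $T_oN$ and $\gamma_\theta(t)=\exp_o(t\theta)$. For $w=(\theta,t)\in\Sigma\times\R$, let $H_w$ be the totally geodesic hyperplane of $N$ normal to $\gamma_\theta$ at $\gamma_\theta(t)$. Let $s_w$ be the signed distance to $H_w$, increasing along $\gamma_\theta$. It is smooth in all variables, and $s_{-w}=-s_w$. Each co-oriented hyperplane occurs once. The product $\widehat H_w=H_w\times M'$ is a convex model space of dimension $n-1$.

We need a weight $\rho(w)\ge1$ and the derivatives of $s_w$ in $w$. In the hyperboloid model of $\mathbb H^m$,
\[
 \sinh s_w(z_0,z')=z'\cdot\theta\,\cosh t-z_0\sinh t.
\]
Differentiating and using $z_0^2-|z'|^2=1$ gives
\begin{equation}\label{eq:eikonal}
 -\partial_ts_w=\bigl(1+|\nabla_\theta s_w|^2/\cosh^2t\bigr)^{1/2}.
\end{equation}
In this case put $\rho=\cosh^{m-1}t$.

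For a surface of curvature $K\le0$, identify $\Sigma$ with $\R/2\pi\mathbb Z$. Let $j''+Kj=0$ along $\gamma_\theta$, with $j(0)=0$ and $j'(0)=1$, and put
\begin{equation}\label{eq:rho}
 \rho(\theta,t)=j'(t)=1+\int_0^t|K|\,j.
\end{equation}
Parametrize $H_w$ by arclength as $\ell_w(r)$, starting from $\gamma_\theta(t)$ in the direction of $\gamma_\theta'(t)$ rotated by $+\pi/2$. Let $Y_1,Y_2$ solve $Y''+KY=0$ along $\ell_w$ with initial data $(1,0)$ and $(0,1)$. The normal components of $\partial_t\ell_w$ and $\partial_\theta\ell_w$ are $Y_1$ and $-\rho Y_2$. By the first variation formula, at a point with foot $\ell_w(r)$,
\begin{equation}\label{eq:jacobi}
 \partial_ts_w=-Y_1(r),\qquad\partial_\theta s_w=\rho Y_2(r).
\end{equation}
Since $K\le0$, we have $Y_1\ge1$. Thus $\partial_ts_w\le-1$ in both cases.

Define $\pi_\theta(x)$ by $s_{\theta,\pi_\theta(x)}(x)=0$. The measure $\rho\,dt\,d\theta$ is the Crofton measure on hyperplanes \cite[Chapters~17 and~19]{Santalo}, and
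\begin{equation}\label{eq:crofton}
 \int_\Sigma\int_\R\vol_{n-1}(C\cap\widehat H_w)\,\rho\,dt\,d\theta=|\Sigma|\vol(C).
\end{equation}
Indeed, $\rho(\theta,\pi_\theta(x))|\nabla\pi_\theta(x)|$ is the Jacobian of the diffeomorphism that sends $\theta$ to the unit normal of $H_{\theta,\pi_\theta(x)}$ at $\bar x$. Its integral over $\Sigma$ is $|\Sigma|$, and the coarea formula gives \eqref{eq:crofton}.

For $y\in X$ set
\[
 E_w^+(y)=\min_{p\in\partial C}\{s_w(p)+d(y,\iota p)\},\qquad
 E_w^-(y)=\max_{p\in\partial C}\{s_w(p)-d(y,\iota p)\},
\]
and $u_w=\frac12(E_w^++E_w^-)$. Then $u_w$ is $1$-Lipschitz, $u_w\circ\iota=s_w$, and $u_{-w}=-u_w$. Its values lie between $\min_{\partial C}s_w$ and $\max_{\partial C}s_w$. For every constant $c$,
\begin{equation}\label{eq:monotone}
 s_w\ge s_{w'}+c\ \text{ on }\partial C\quad\Longrightarrow\quad u_w\ge u_{w'}+c.
\end{equation}
So $u_w(y)$ is locally Lipschitz in $w$ and decreases in $t$ at rate at least one. Let $f_\theta(y)$ be its unique zero in $t$. It is $1$-Lipschitz in $y$ and Lipschitz in $\theta$, and
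\[
 |f_\theta|\le R,\qquad f_{-\theta}=-f_\theta,\qquad f_\theta\circ\iota=\pi_\theta.
\]

Call $(p^+,p^-)$ \emph{optimal} for $(w,y)$ if $p^\pm$ attains $E_w^\pm(y)$. Let $\lambda(w,y)\ge1$ be the minimum of $-\frac12\partial_t\bigl(s_w(p^+)+s_w(p^-)\bigr)$ over optimal pairs. Limits of optimal pairs are optimal, so $\lambda$ is lower semicontinuous. Define
\[
 \Lambda(\theta,y)=\frac{\rho(w)}{\lambda(w,y)}>0,\qquad w=(\theta,f_\theta(y)).
\]

\begin{lemma}\label{lem:lip}
For all $\theta$ and $y$, we have $\rho(\theta,f_\theta(y))\lip f_\theta(y)\le\Lambda(\theta,y)$.
\end{lemma}
\begin{proof}
Let $w=(\theta,f_\theta(y))$ and $0<c<\lambda(w,y)$. Then $\lambda>c$ near $(w,y)$. Wherever $E^\pm$ are differentiable in $t$, their derivatives are $\partial_ts(p^\pm)$. Hence $u$ decreases in $t$ at rate at least $c$ near $(w,y)$. For $y_1,y_2$ near $y$ and $t_i=f_\theta(y_i)$, this gives
\[
 c|t_1-t_2|\le|u_{\theta,t_1}(y_2)|=|u_{\theta,t_1}(y_2)-u_{\theta,t_1}(y_1)|\le d(y_1,y_2).\qedhere
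\]
\end{proof}

\begin{proposition}\label{prop:density}
For every $y\in X$, we have $\int_\Sigma\Lambda(\theta,y)\,d\theta\le|\Sigma|$.
\end{proposition}
\begin{proof}
Write $f(\theta)=f_\theta(y)$. For almost every $\theta$, both $f$ and the function $E^+_{\theta,f(\theta)}(y)=-E^-_{\theta,f(\theta)}(y)$ are differentiable. Call such $\theta$ regular, and fix an optimal pair attaining $\lambda$ there. Up to constants, $s(p^+)$ touches $E^+$ from above and $s(p^-)$ touches $E^-$ from below. Therefore, with $p^\pm$ held fixed,
\begin{equation}\label{eq:conormal}
 \nabla_\theta\bigl[s_{\theta,f(\theta)}(p^+)+s_{\theta,f(\theta)}(p^-)\bigr]=0.
\end{equation}

\emph{Surfaces.} Put $J=f'Y_1-\rho Y_2$ along $\ell_{\theta,f(\theta)}$. By \eqref{eq:jacobi}, the derivative of $\theta\mapsto s_{\theta,f(\theta)}(x)$ is $-J(r)$, where $r$ is the foot parameter of $x$. So \eqref{eq:conormal} reads $J(r^+)+J(r^-)=0$, and $J$ has a zero $r_0$. Since $(J/Y_1)'=-\rho/Y_1^2$, the function $J$ is positive before $r_0$ and negative after it, and $-J'(r_0)=\rho/Y_1(r_0)$.

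Let $Y\ge1$ be the Jacobi field with $Y(r_0)=1$ and $Y'(r_0)=0$. Then $Y_1-Y_1(r_0)Y$ is a multiple of $J$. Averaging over $r^\pm$ gives $\lambda\ge Y_1(r_0)$. Let $I_\theta$ be the closed interval between $0$ and $r_0$. From $J'(0)=-\rho$ and $J''=|K|J$ we get
\begin{equation}\label{eq:surface}
 \Lambda(\theta,y)\le-J'(r_0)=\rho-\int_{I_\theta}|K|\,|J|\,dr.
\end{equation}
Put $P=\{\gamma_\theta(t):0<t<f(\theta)\}$. Since $f(\theta+\pi)=-f(\theta)$, formula \eqref{eq:rho} and polar coordinates give
\begin{equation}\label{eq:pedal}
 \int_\Sigma\rho(\theta,f(\theta))\,d\theta=2\pi+2\int_P|K|.
\end{equation}

The locally Lipschitz map $\Psi(\theta,r)=\ell_{\theta,f(\theta)}(r)$ has Jacobian $|J|$. For almost every $x=\gamma_{\theta_0}(t_0)\in P$, all preimages of $x$ have regular $\theta$. The function $\theta\mapsto s_{\theta,f(\theta)}(x)$ is negative at $\theta_0$ and positive at $\theta_0+\pi$. At its first zero $\theta$ between them, write $x=\Psi(\theta,r)$. Then $r<0$, because $x$ lies to the right of $\gamma_\theta$. The derivative at this zero is nonnegative, so $J(r)\le0$. Thus $r_0\le r<0$ and $r\in I_\theta$. By symmetry, $(\theta+\pi,-r)$ is a second preimage with $-r\in I_{\theta+\pi}$. The area formula yields
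\[
 \int_\Sigma\int_{I_\theta}|K|\,|J|\,dr\,d\theta\ge2\int_P|K|.
\]
Together with \eqref{eq:surface} and \eqref{eq:pedal}, this proves the assertion.

\emph{Hyperbolic spaces.} By \eqref{eq:conormal}, the average of the partial gradients $\nabla_\theta s_w(p^\pm)$ is $\lambda\nabla f$. The right side of \eqref{eq:eikonal} is convex in $\nabla_\theta s_w$, so
\[
 \lambda^2\ge1+\lambda^2|\nabla f|^2/\cosh^2f.
\]
Put $h=\arctan\sinh f$ and $k=m-1$. Then $\lambda^{-2}\le1-|\nabla h|^2$ and $\cosh f=\sec h$. Since $\lambda$ is bounded, $\Lip(h)<1$. It remains to prove, for such an odd function $h$, that
\begin{equation}\label{eq:desitter}
 \int_{S^k}\sec^kh\,\sqrt{1-|\nabla h|^2}\le|S^k|.
\end{equation}
The left side is the area of the graph of $f$ in the de Sitter space of hyperplanes; compare \cite{Solanes}.

Let $h^*$ be the rearrangement of $h$ that is a nondecreasing function of the latitude $\phi$. The spherical P\'olya--Szeg\H o inequality \cite[Chapter~7]{Baernstein} states that $\Lip(h^*)\le\Lip(h)$ and $\int G(|\nabla h^*|)\le\int G(|\nabla h|)$ for convex increasing $G$ with $G(0)=0$. Take $G(p)=1-\sqrt{1-p^2}$ on $[0,\Lip h]$. Applied to $\operatorname{sgn}(h)(|h|-s)^+$, the inequality gives
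\[
 \int_{\{|h^*|>s\}}G(|\nabla h^*|)\le\int_{\{|h|>s\}}G(|\nabla h|)\qquad(s\ge0).
\]
Integrate against $d(\sec^ks)$ and add the case $s=0$. Since $\int\sec^kh=\int\sec^kh^*$, we see that rearrangement does not decrease the left side of \eqref{eq:desitter}.

The distribution of $h$ is symmetric. So we may assume that $h=h(\phi)$ is odd, with $0\le h(\phi)<\phi$ on $(0,\pi/2]$. Define $\beta\in[0,\pi/2]$ by $\cos\beta=\cos\phi/\cos h$. With $a=\sin\phi\cos h$ and $b=\cos\phi\sin h$, differentiation gives
\[
 \beta'\cos h=\frac{a-h'b}{\sqrt{a^2-b^2}}\ge\sqrt{1-h'^2}.
\]
The inequality holds because $(a-h'b)^2-(a^2-b^2)(1-h'^2)=(b-h'a)^2$. Hence
\[
 \int_0^{\pi/2}\sec^kh\,\sqrt{1-h'^2}\,\cos^{k-1}\phi\,d\phi
 \le\int_0^{\pi/2}\cos^{k-1}\beta\,d\beta,
\]
which is \eqref{eq:desitter}.
\end{proof}

\section{Sharp slicing and aligned points}\label{sec:slicing}
Let $\gamma$ be a unit speed geodesic of $M$. We say that $y\in X$ is \emph{aligned} with $\gamma'(0)$ if there are $\alpha,\beta\ge0$ such that $p=\gamma(-\alpha)$ and $q=\gamma(\beta)$ lie in $\partial C$ and
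\[
 d(y,\iota p)\le\alpha,\qquad d(y,\iota q)\le\beta.
\]
This relation is closed, and it implies $\gamma(0)\in C$. A point $x$ is a \emph{center} of $y$ if $y$ is aligned with all unit vectors at $x$. A point $x\in\widehat H_w$ is a \emph{$w$-center} of $y$ if this holds for all unit vectors of $T_x\widehat H_w$.

\begin{lemma}\label{lem:aligned}
\textup{(a)} If $y$ is aligned with $\gamma'(0)$ and $y'$ with $\gamma'(t)$, where $t\ge0$, then $t\le d(y,y')$.

\textup{(b)} If $x\in\widehat H_w$ and $y$ is aligned with $\nabla s_w(x)$, then
\[
 |u_{w'}(y)-s_{w'}(x)|\le c\,|w'-w|^2\qquad(w'\in\Sigma\times[-R,R]),
\]
where $c$ depends only on $M$, $C$, $o$ and $R$.
\end{lemma}
\begin{proof}
For (a), use the backward point $p$ of $y$ and the forward point $q'$ of $y'$. By \eqref{eq:filling},
\[
 \alpha+t+\beta'=d(p,q')\le\alpha+d(y,y')+\beta'.
\]
For (b), both $u_{w'}(y)$ and $s_{w'}(x)$ lie in $[s_{w'}(q)-\beta,\ s_{w'}(p)+\alpha]$. The length of this interval is a smooth nonnegative function of $w'$. It vanishes at $w$, and its second derivatives are uniformly bounded on $\Sigma\times[-R,R]$.
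\end{proof}

\begin{lemma}\label{lem:center}
Let $y\in X$ and $Z=\{w:u_w(y)=0\}$. If $y$ has a $w$-center $x_w$ for every $w\in Z$, then $y$ has a center.
\end{lemma}
\begin{proof}
If $x_w$ and $x_{w'}$ both lie in $\widehat H_w\cap\widehat H_{w'}$, then so does the geodesic through them. Lemma~\ref{lem:aligned}(a) then gives $x_w=x_{w'}$. In particular, $x_w$ is unique. By closedness and compactness it depends continuously on $w\in Z$.

Let $w\in Z$, and let $H_{w'}$ pass through $\bar x_w$ orthogonally to $H_w$. We claim that
\begin{equation}\label{eq:orthogonal}
 w'\in Z,\qquad x_{w'}=x_w.
\end{equation}
The first assertion follows from Lemma~\ref{lem:aligned}(b), since $\nabla s_{w'}(x_w)$ is tangent to $\widehat H_w$. For the second it suffices to show $\bar x_{w'}\in H_w$. Suppose the perpendicular from $\bar x_{w'}$ to $H_w$ has length $l>0$. It lies in $H_{w'}$. By the first assertion applied to $w'$, the hyperplane $H_{w''}$ normal to it at $\bar x_{w'}$ belongs to $Z$. The inequality $\partial_ts\le-1$, with base point on this perpendicular, gives $s_w\ge s_{w''}+l$ for suitable co-orientations. Since $Z=-Z$, this contradicts \eqref{eq:monotone}.

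If $m\ge3$, any two hyperplanes through $\bar x_w$ are orthogonal to a third one through that point. Applying \eqref{eq:orthogonal} twice, we find that all hyperplanes through $\bar x_w$ belong to $Z$ and have the same center.

If $m=2$, let $w=(\theta,f_\theta(y))$. Let $w^\perp$ be the line obtained by rotating its normal at $\bar x_w$ through $\pi/2$. Define $w_1,w_1^\perp$ in the same way from $\theta_1$, and put $\varepsilon=d(\bar x_w,\bar x_{w_1})$. The parameter of a line depends smoothly on a unit normal vector, so $|w_1-w|$ and $|w_1^\perp-w^\perp|$ are $O(|\theta_1-\theta|+\varepsilon)$. By \eqref{eq:orthogonal}, Lemma~\ref{lem:aligned}(b) applies at $x_w$ to both $w$ and $w^\perp$. Since $w_1,w_1^\perp\in Z$,
\[
 |s_{w_1}(x_w)|+|s_{w_1^\perp}(x_w)|=O\bigl((|\theta_1-\theta|+\varepsilon)^2\bigr).
\]
The two functions on the left vanish at $\bar x_{w_1}$ and have orthonormal gradients there. So the left side is at least $\varepsilon-O(\varepsilon^2)$. As $\theta_1\to\theta$ we have $\varepsilon\to0$, hence $\varepsilon=O(|\theta_1-\theta|^2)$. Thus $\bar x_w$ has zero derivative and is constant. By the first paragraph $x_w$ is constant too. Since $f_\theta(y)=\pi_\theta(x_w)$ for every $\theta$, all lines through $\bar x_w$ belong to $Z$.

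In both cases every unit vector at $x_w$ is tangent to one of these hypersurfaces. So $x_w$ is a center.
\end{proof}

\begin{proposition}\label{prop:model}
Every filling of a convex body in a model space satisfies \eqref{eq:main}. If equality holds, then every point of $\spt T$ has a center. If in addition the filling is integral, it is standard.
\end{proposition}
\begin{proof}
Put $\mu=\|T\|$. We prove the first two assertions by induction on $n$.

Let $n=1$ and $C=[p,q]$, and let $d_p,d_q$ be the distances to $\iota p,\iota q$. The function $h=d_p/(d_p+d_q)$ satisfies $\lip h\le1/(d_p+d_q)$. By \eqref{eq:slice},
\[
 1=T(1,h)\le\int\frac{d\mu}{d_p+d_q}\le\frac{\M(T)}{q-p}.
\]
Equality forces $d_p+d_q=q-p$ on $\spt T$. Then $p+d_p(y)$ is a center of $y$.

Let $n\ge2$ and $T_w=\langle T,f_\theta,t\rangle$. Since $f_\theta\circ\iota=\pi_\theta$, for every $\theta$ and almost every $t$,
\[
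 \partial T_w=-\iota_\#\langle\partial\cur C,\pi_\theta,t\rangle=\iota_\#\partial\cur{C\cap\widehat H_w}.
\]
If $\widehat H_w$ meets the interior of $C$, then $T_w$ is a filling of the convex body $C\cap\widehat H_w$. Apart from two values of $t$, the other sections are empty. The induction hypothesis, \eqref{eq:slice} and Lemma~\ref{lem:lip} give
\begin{equation}\label{eq:chain}
 \int_\R\vol_{n-1}(C\cap\widehat H_w)\,\rho\,dt
 \le\int_\R\M(T_w)\,\rho\,dt\le\int_X\Lambda(\theta,y)\,d\mu(y).
\end{equation}
Integrate the outer terms over $\theta$. By \eqref{eq:crofton} and Proposition~\ref{prop:density}, $\vol(C)\le\M(T)$.

Suppose equality holds. Then both inequalities in \eqref{eq:chain} are equalities for almost every $\theta$. For such $\theta$ we have the identity of measures
\[
 \int_\R\|T_w\|\,\rho\,dt=\Lambda(\theta,\cdot)\,\mu.
\]
By induction, for almost every $t$ each point of $\spt T_w$ has a $w$-center. The set of pairs $(\theta,y)$ for which $y$ has a $(\theta,f_\theta(y))$-center is closed. Since $\Lambda>0$, it has full measure for $d\theta\times\mu$. So it contains $\Sigma\times\spt T$, and Lemma~\ref{lem:center} completes the induction.

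By Lemma~\ref{lem:aligned}(a), the center $F(y)$ is unique and $F:\spt T\to C$ is $1$-Lipschitz. Taking $\alpha=\beta=0$ shows that $F(\iota p)=p$. Lemma~\ref{lem:map} gives the last assertion.
\end{proof}

\section{Orthonormal frames and local minimality}\label{sec:frames}
We begin with an inequality on $SO(n)$, $n\ge2$. Its elements are frames $e=(e_1,\ldots,e_n)$, and $de$ is the Haar probability measure. Let $\partial_{jk}$ be the infinitesimal rotation with $\partial_{jk}e_j=e_k$ and $\partial_{jk}e_k=-e_j$. For a curvature tensor $\mathcal R$ write $\mathcal R_v=\mathcal R(\cdot,v)v$.

\begin{lemma}\label{lem:form}
Let $\mathcal R$ be a curvature tensor on $\R^n$ with nonpositive sectional curvature. Let $x\in W^{1,2}(SO(n);\R^n)$ and $b_i\in L^2(SO(n);\R^n)$ satisfy $b_i\perp e_i$ and
\begin{equation}\label{eq:linear}
 \partial_{jk}x=\langle b_j,e_k\rangle e_j-\langle b_k,e_j\rangle e_k\qquad(j\ne k).
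\end{equation}
Then
\[
 Q(x,b):=\int\sum_i\langle\mathcal R_{e_i}(x+b_i),b_i\rangle\,de\le0.
\]
\end{lemma}
\begin{proof}
For $n=2$ the integrand is $K(|x'|^2-x\wedge x')$, where $x'=\partial_{12}x$. Wirtinger's inequality applies.

Let $n\ge3$. By \eqref{eq:linear}, $\langle x,e_i\rangle$ is invariant under the rotations that fix $e_i$. So it equals $u_i(e_i)$ for some $u_i\in W^{1,2}(S^{n-1})$. Applying $\partial_{ik}$ gives
\[
 \nabla u_i(e_i)=b_i+\sum_{k\ne i}u_k(e_k)e_k.
\]
Let $\mathcal Cu(v)$ be the mean of $u(v')v'$ over unit vectors $v'\perp v$. With normalized measure on the sphere,
\[
 Q=\sum_i\int\Bigl\langle\mathcal R_v\nabla u_i,\ \nabla u_i-\sum_{k\ne i}\mathcal Cu_k\Bigr\rangle\,dv.
\]

Both $\mathcal C$ and $\nabla$ vanish on constants. On spherical harmonics of degree $l\ge1$ we have $\mathcal C=c_l\nabla$. Indeed, evaluation at $v$ gives two $O(v^\perp)$-equivariant maps to $v^\perp$, and this representation occurs exactly once among those harmonics. The Cauchy--Schwarz and Poincar\'e inequalities give
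\[
 \int|\mathcal Cu|^2\le\frac1{n-1}\int u^2\le\frac1{(n-1)^2}\int|\nabla u|^2.
\]
Hence $|c_l|\le1/(n-1)$.

The form $q(u,u')=-\int\langle\mathcal R_v\nabla u,\nabla u'\rangle\,dv$ is positive semidefinite. Its integrand is a constant bilinear form in $v\wedge\nabla u$ and $v\wedge\nabla u'$. The components of $v\wedge\nabla$ generate rotations, so they preserve the degree of a harmonic. Different degrees are therefore $q$-orthogonal. If $u_{il}$ is the degree $l$ part of $u_i$, then
\[
 -Q=\sum_{l\ge1}\Bigl(\sum_iq(u_{il},u_{il})-c_l\sum_{i\ne k}q(u_{il},u_{kl})\Bigr).
\]
Each bracket is nonnegative by the Cauchy--Schwarz inequality for $q$.
\end{proof}

Now let $B$ be a closed ball in any Cartan--Hadamard manifold $(M,g_0)$ of dimension $n\ge2$. Let $B_1,B_2$ be the concentric balls with radius larger by $1$ and by $2$. A metric $g$ that is $C^\infty$-close to $g_0$ on $B$ extends to one that is close on $B_2$. The three balls are then simple: their boundaries are strictly convex, and their geodesics minimize and have no conjugate points. The map $x\mapsto d(x,\cdot)$ embeds $(B_2,g)$ isometrically in the space $\mathcal E$ of continuous functions on $\partial B_2$ with the supremum norm. We identify $B_2$ with its image.

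Constants $c$ and $O(\cdot)$ below depend only on $g_0$ and $B$. We choose $\eta\in(0,1]$ small, then $r$ small, and finally $\delta$ and the neighborhood of $g_0$.

For $x\in B_1$ and $z\in\partial B_2$ put $\nu(x,z)=\nabla_xd(x,z)$. Each unit vector $v$ at $x$ equals $\nu(x,z)$ for exactly one $z$. For that $z$, let $\tau(x,v)=d(x,z)$, and let $W(x,v)$ be the Hessian of $d(\cdot,z)$ on $v^\perp$. For $g_0$ we have $W\ge1/\tau$, so $W$ is uniformly positive for nearby $g$. Along the geodesic flow,
\begin{equation}\label{eq:riccati}
 \dot\tau=1,\qquad\dot W+W^2+\mathcal R_v=0.
\end{equation}
Set $A=W+\eta\tau\,\mathrm{Id}$. For arbitrary $z$, let $\xi$ be the component of $\nu=\nu(x,z)$ in $v^\perp$, and define
\[
 b=-A^{-1}\xi,\qquad
 \varphi(x,v,z)=-d(x,z)+\tfrac12\langle A^{-1}\xi,\xi\rangle+(1-\langle v,\nu\rangle)^2.
\]
The sum of the last two terms is comparable to $|v-\nu|^2$.

\begin{lemma}\label{lem:derivatives}
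Fix $z$, and suppose that $\nu$ is close to $v$. Let $\nabla^{\mathrm v}$ be the gradient in $v$, and let $D_a$ be the derivative in $x$ along $a$ with $v$ transported in parallel. For unit $a\perp v$,
\begin{align*}
 \nabla^{\mathrm v}\varphi&=b+O(|b|^2),\\
 D_a\varphi&=\eta\tau\langle b,a\rangle+O(|b|^2),\\
 D_v\varphi&=-1+\tfrac12\langle\mathcal R_vb,b\rangle-\tfrac12(\eta-\eta^2\tau^2)|b|^2+O(|b|^3).
\end{align*}
\end{lemma}
\begin{proof}
The last term of $\varphi$ has derivatives $O(|b|^3)$. Turning $v$ towards $a$ changes $\xi$ at rate $-a+O(|b|)$, which gives the first formula. Next, $D_a\xi=Wa+O(|b|)$. So $D_a\varphi=\langle Ab,a\rangle-\langle Wb,a\rangle+O(|b|^2)$, which is the second formula. Finally, $\nabla_v\nu=\nabla_{v-\nu}\nu=-W\xi+O(|b|^2)$. Therefore
\[
 D_v\varphi=-1+\tfrac12|Ab|^2-\langle Wb,Ab\rangle-\tfrac12\langle\dot Ab,b\rangle+O(|b|^3).
\]
Complete the square and use \eqref{eq:riccati}.
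\end{proof}

For $y\in\mathcal E$ and a positive orthonormal frame $e$ at $x\in B_1$, put
\[
 E_y(x,v)=\min_{z\in\partial B_2}\{y(z)+\varphi(x,v,z)\},\qquad
 U_{x,e}(y)=\bigl(E_y(x,e_i)\bigr)_{i=1}^n.
\]
Each component $U_i$ is $1$-Lipschitz in $y$. Comparing with the point $z$ for which $\nu=v$, we obtain
\begin{equation}\label{eq:small}
 |E_y(x,v)|\le\|y-x\|,\qquad |\nu-v|+|b|\le c\|y-x\|^{1/2}\ \text{ at every minimizer.}
\end{equation}
The function $E_y$ is Lipschitz, and each of its one-sided directional derivatives is that of $\varphi$ at some minimizer. For $y\in B_1$ we have $d(y,z)-d(x,z)=\langle\exp_x^{-1}y,\nu\rangle+O(d(x,y)^2)$. Hence
\begin{equation}\label{eq:log}
 E_y(x,v)=\langle\exp_x^{-1}y,v\rangle+O(d(x,y)^2)\qquad(y\in B_1).
\end{equation}

Fix $y$ with $\dist(y,B)\le\delta$. Restrict the measure $d\vol(x)\,de$ to the frames with $\|y-x\|<r$, and push it forward by $(x,e)\mapsto U_{x,e}(y)$.

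\begin{proposition}\label{prop:frames}
On $\{|a|\le\delta\}\subset\R^n$, the image measure has a density $\Phi(y,a)\le1$. If $y\notin B_2$, there is $\varepsilon>0$ such that $\Phi(y,a)\le1-\varepsilon$ for almost every $|a|\le\varepsilon$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of these frames on which $U_{x,e}(y)=a$. Take normal coordinates at a point $o$ with $\|o-y\|=O(\delta)$, and trivialize the frame bundle by radial parallel transport. By Lemma~\ref{lem:derivatives} and \eqref{eq:small}, the map
\[
 x\longmapsto x+\sum_i(U_i-a_i)e_i
\]
is $\frac12$-Lipschitz on $\{|x|\le2r\}$ for small $r$, and it moves $0$ by $O(\delta)$. So $\Gamma$ is the graph of a uniformly Lipschitz function $x(e)$ with $|x|=O(\delta)$.

The coarea formula gives the density as the integral over $\Gamma$ of the reciprocal Jacobian of $U$. For almost every $a$, the map $U$ is differentiable almost everywhere on $\Gamma$. Fix such an $a$. The integral does not depend on $o$, and in the above coordinates it reads
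\[
 \Phi(y,a)=\int\frac{de}{\det(N_{ij})},\qquad N_{ij}=-\partial_{e_j}U_i.
\]
Here $\partial_{e_j}$ moves $x$ along the $j$th frame vector and fixes the coordinates of $e$.

Choose minimizers measurably, let $b_i$ be the vector $b$ for $(x,e_i)$, and put $|b|^2=\sum|b_i|^2$ and $\sigma=|x|+|b|$. By \eqref{eq:small}, $\sigma=O(\sqrt\delta)$. Differentiating $U=a$ along $\Gamma$ gives
\begin{equation}\label{eq:almost}
 \partial_{jk}x=\langle b_j,e_k\rangle e_j-\langle b_k,e_j\rangle e_k+O(\sigma|b|).
\end{equation}
Now choose $o$ to minimize $\int_\Gamma d(o,x)^2$; this point is within $O(\delta)$ of $y$. The measure on $\Gamma$ is comparable to $de$. So the Poincar\'e inequality on $SO(n)$ and \eqref{eq:almost} give
\begin{equation}\label{eq:poincare}
 \|x\|_{W^{1,2}}\le c\|b\|_{L^2}.
\end{equation}

In the radial trivialization the connection form is $\frac12\mathcal R(x,\cdot)+O(|x|^2)$, where $\mathcal R$ is the curvature tensor at $o$. Thus
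\[
 \partial_{e_j}U_i=D_{e_j}\varphi+\tfrac12\langle\mathcal R(x,e_j)e_i,b_i\rangle+O(\sigma^3).
\]
By Lemma~\ref{lem:derivatives}, $N_{ij}=O(\eta|b|+\sigma^2)$ for $i\ne j$, and
\[
 N_{ii}=1-\tfrac12\langle\mathcal R_{e_i}(x+b_i),b_i\rangle+\tfrac12(\eta-O(\eta^2))|b_i|^2+O(\sigma^3).
\]
The off-diagonal entries contribute $O(\eta^2|b|^2+\sigma^3)$ to the determinant. Fix $\eta$ small. Using \eqref{eq:poincare}, we obtain
\begin{equation}\label{eq:expansion}
 \Phi(y,a)\le1+\tfrac12Q(x,b)-\bigl(\tfrac\eta4-c\sqrt\delta\bigr)\|b\|_{L^2}^2.
\end{equation}

We claim that $Q(x,b)\le\frac\eta8\|b\|_{L^2}^2$ once $\delta$ and the neighborhood of $g_0$ are small. Otherwise take counterexamples with $\delta\to0$ and $g\to g_0$, and divide $x$ and $b$ by $\|b\|_{L^2}$. Along a subsequence, $\mathcal R$ converges to a tensor of nonpositive sectional curvature. By \eqref{eq:poincare} we may also assume that $x$ converges weakly in $W^{1,2}$ and strongly in $L^2$, and that $b$ converges weakly in $L^2$. By \eqref{eq:almost} the limit satisfies \eqref{eq:linear}. The mixed term of $Q$ converges. For the limit tensor, the term quadratic in $b$ is concave, hence weakly upper semicontinuous. So the limit has $Q\ge\eta/8$, contrary to Lemma~\ref{lem:form}.

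With \eqref{eq:expansion}, the claim gives $\Phi(y,a)\le1-\frac\eta8\|b\|_{L^2}^2$ for small $\delta$. This proves the first assertion.

If the second assertion fails for $y$, then $\|b\|_{L^2}\to0$ along a sequence $a\to0$. By \eqref{eq:poincare}, a subsequence of the graphs $\Gamma$ converges to the full set of frames at a point $x$. Hence $E_y(x,v)=0$ for all $v$. Then $\nabla^{\mathrm v}\varphi=0$ at every minimizer. Lemma~\ref{lem:derivatives} and \eqref{eq:small} force $\nu=v$ there. Thus $y(z)=d(x,z)$ for all $z$, which means $y\in B_2$.
\end{proof}

\begin{proposition}\label{prop:local}
There are $\delta>0$ and a $C^\infty$-neighborhood of $g_0|_B$ such that, for every $g$ in it, all $\delta$-close fillings of convex bodies $C\subset(B,g)$ satisfy \eqref{eq:main}. The integral ones that attain equality are standard.
\end{proposition}
\begin{proof}
Define a $1$-Lipschitz map $F:X\to\mathcal E$ by
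\[
 F(y)(z)=\min_{p\in\partial C}\{d(y,\iota p)+d(p,z)\}.
\]
By \eqref{eq:filling}, $F\circ\iota=\id$. Every geodesic from $C$ to $\partial B_2$ meets $\partial C$. So $S=F_\#T$ is supported within distance $\delta$ of $C$, and $\partial S=\partial\cur C$.

Let $V_t=\{a\in\R^n:|a|<t\}$ with $0<t\le\delta$. Fix a frame $e$ at a point $x\in C$ with $\dist(x,\partial C)\ge2t$, and write $U=U_{x,e}$. We claim that
\begin{equation}\label{eq:degree}
 |V_t|\le\|S\|\bigl(\{y:\|y-x\|<r,\ U(y)\in V_t\}\bigr).
\end{equation}

Let $L:\mathcal E\to\R^n$ be a $c$-Lipschitz extension of $\exp_x^{-1}$, written in the frame $e$. Let $\chi:\mathcal E\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ for $\|y-x\|\le r$ and to $0$ for $\|y-x\|\ge2r$. Since $U(x)=L(x)=0$, the map $\widetilde U=L+\chi(U-L)$ is uniformly Lipschitz. For small $r$, \eqref{eq:log} gives
\[
 |\widetilde U(y)-L(y)|\le\tfrac12d(x,y)=\tfrac12|L(y)|\qquad(y\in C).
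\]
This has two consequences. First, $\widetilde U|_C$ has degree one over $V_t$, by the linear homotopy to $L$. Second, $|\widetilde U(y)|\ge\frac12\|y-x\|-c\delta$ on $\spt S$. For small $\delta$, it follows that $\|y-x\|<r$ and $\widetilde U=U$ on $\spt S\cap\widetilde U^{-1}(V_t)$. By constancy, $\widetilde U_\#S=\widetilde U_\#\cur C$. Locality now gives
\[
 |V_t|=S(\mathbf 1_{V_t}\circ\widetilde U,\widetilde U_1,\ldots,\widetilde U_n)
 =S(\mathbf 1_{V_t}\circ\widetilde U,U_1,\ldots,U_n).
\]
Each $U_i$ is $1$-Lipschitz, so \eqref{eq:mass} proves \eqref{eq:degree}.

Integrating \eqref{eq:degree} over $(x,e)$, we get
\[
 \vol\{x\in C:\dist(x,\partial C)\ge2t\}
 \le\int\Bigl(\frac1{|V_t|}\int_{V_t}\Phi(y,a)\,da\Bigr)d\|S\|(y).
\]
Let $t\to0$. Proposition~\ref{prop:frames} and Fatou's lemma give $\vol(C)\le\M(S)\le\M(T)$, and the first inequality is strict unless $\spt S\subset B_2$. If $\M(T)=\vol(C)$, then $F(\spt T)\subset B_2$ by \eqref{eq:support}. For integral $T$, Lemma~\ref{lem:map} applies.
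\end{proof}

\section{Proof of the rigidity theorems}\label{sec:proof}
Standard fillings attain equality in \eqref{eq:main}. In dimension one every metric is flat, and Proposition~\ref{prop:model} gives both theorems. Assume $n\ge2$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Apply Proposition~\ref{prop:local} with $g=g_0$ and a ball containing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $g=g_0$ is Proposition~\ref{prop:model}. For nearby $g$ we keep the notation of Section~\ref{sec:frames} and take $\delta$ from Proposition~\ref{prop:local}.

Let $D$ be twice the $g_0$-diameter of $B_2$. Let $\mathcal K\subset\mathcal E$ consist of the functions with values in $[0,D]$ that are $2$-Lipschitz for $g_0$. This set is compact, and it contains $(B_2,g)$ for all $g$ near $g_0$. A $1$-Lipschitz map $\Pi$ from a subset of a metric space into $\mathcal K$ has the $1$-Lipschitz extension
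\begin{equation}\label{eq:extension}
 y\longmapsto\min\bigl\{D,\ \inf_p(\Pi(p)+d(y,p))\bigr\}.
\end{equation}
In particular, $\mathcal K$ is a $1$-Lipschitz retract of $\mathcal E$. By the isoperimetric inequality in Banach spaces \cite{Wenger}, each integral $(n-1)$-cycle $Z$ in $\mathcal K$ therefore bounds an integral current in $\mathcal K$ of mass at most $c_n\M(Z)^{n/(n-1)}$.

By compactness and closure \cite[Theorems~5.2 and~8.5]{AK}, the boundary of $(B,g)\subset\mathcal K$ bounds an integral current $S$ of least mass in $\mathcal K$. Let $y\in\spt S$ and $m(s)=\|S\|(B_s(y))$. Minimality and slicing give $m\le c_n(m')^{n/(n-1)}$ for almost every $s<\dist(y,\partial B)$. Integration yields $c_n'>0$ with
\begin{equation}\label{eq:lower}
 \|S\|(B_s(y))\ge c_n's^n\qquad(0<s\le\dist(y,\partial B)).
\end{equation}

We claim that all these minimizers are $\delta$-close when $g$ is near $g_0$. Otherwise there are $g_j\to g_0$, minimizers $S_j$ and points $y_j\in\spt S_j$ that violate the definition. Pass to a subsequence with $y_j\to y$ and $S_j\to S$ weakly. The embeddings of $(B,g_j)$ converge uniformly with bounded Lipschitz constants, so $S$ is an integral filling of $(B,g_0)$. By Proposition~\ref{prop:model},
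\[
 \vol_{g_0}(B)\le\M(S)\le\liminf\M(S_j)\le\limsup\M(S_j)\le\vol_{g_0}(B).
\]
Thus $S$ is standard, with isometry $I$, and $\|S_j\|\to\|S\|$ weakly. Either $y\in\partial B$ or \eqref{eq:lower} applies for small $s$. In both cases $y\in\spt S$, so $y=I(x)$ for some $x\in B$. The distance from $y_j$ to the image of $p\in\partial B$ then converges to $d_{g_0}(x,p)$, uniformly in $p$. So does $d_{g_j}(x,p)$. This contradicts the choice of $y_j$.

Proposition~\ref{prop:local} now gives a neighborhood $\mathcal U$ in which every minimizer has mass $\vol_g(B)$ and is standard.

Let $g\in\mathcal U$, and consider an integral filling of a convex body $C\subset(B,g)$. By \eqref{eq:filling} and \eqref{eq:extension}, there is a $1$-Lipschitz map $\Pi:X\to\mathcal K$ with $\Pi\circ\iota=\id$. The integral current
\[
 S=\Pi_\#T+\cur B-\cur C
\]
has boundary $\partial\cur B$. Hence
\[
 \vol(B)\le\M(S)\le\M(T)+\vol(B\setminus C),
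\]
which is \eqref{eq:main}.

Suppose equality holds. Then $\|S\|=\Pi_\#\|T\|+\vol|_{B\setminus C}$, so $\Pi(\spt T)\subset\spt S$. Moreover $S$ is a minimizer, so there is a surjective isometry $I:B\to\spt S$ fixing $\partial B$. For $p\in\partial C$, the points $p$ and $I^{-1}(p)$ have the same distances to all points of $\partial B$. Since $(B,g)$ is simple, they coincide. Thus $F=I^{-1}\circ\Pi$ is $1$-Lipschitz on $\spt T$ and satisfies $F\circ\iota=\id$. By Lemma~\ref{lem:map}, the filling is standard.
\end{proof}

\end{document}
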